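# The Verlinde/Grassmannian correspondence in all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan and Zhang conjectured that level-$l$ $\mathrm{GL}_n$ Verlinde numbers are $K$-theoretic quasimap invariants of $\mathrm{Gr}(n,N)$ for large $N$, and treated the case $n\le 2$, $N\ge n+2l$. We show that the degree hypothesis of the conjecture must be strengthened when there are marked points. We then prove the corrected statement in every rank and genus, for all weights of level $l$, and in the optimal range $N\ge n+l$. The proof identifies cohomology groups, not only Euler characteristics. For $N>n+l$ it extends to Kontsevich stable maps.

## 1. Introduction

### 1.1. Setting

Let $C$ be a smooth complex projective curve of genus $g\ge0$ with distinct points $x_0,p_1,\dots,p_k$. Fix integers $n,l\ge1$ and $d,e$, and dominant weights $\lambda^i=(\lambda^i_1\ge\dots\ge\lambda^i_n)\in\mathbb Z^n$, such that
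$$ne+\sum_i|\lambda^i|=l\,\bigl(d+n(1-g)\bigr).\tag{1}$$
Let $P_l$ be the set of weights with $l\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. For a family $\mathcal E$ of bundles of rank $n$ and degree $d$, put
$$F=(\det R\pi_*\mathcal E)^{-l}\otimes(\det\mathcal E_{x_0})^{e}\otimes\bigotimes_i\mathbb S_{\lambda^i}(\mathcal E_{p_i}),$$
where $\mathbb S_\lambda$ is the Schur functor. Equation (1) says that scalar automorphisms of $\mathcal E$ act trivially on $F$.

Suppose $\lambda^i_1-\lambda^i_n\le l$ for all $i$. These data determine a projective moduli space $U$ of semistable parabolic bundles, possibly empty, with an ample theta bundle $\vartheta$ (see §5). The *GL Verlinde number* is $\chi(U,\vartheta)$.

On the Grassmannian side we consider the following spaces.

* $\mathrm{Quot}$ parametrizes generically surjective maps $s:\mathcal O_C^N\to E$, where $E$ is a bundle of rank $n$ and degree $d$.
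* $Q^\epsilon$, for $0+\le\epsilon\le\infty$, parametrizes $\epsilon$-stable quasimaps of degree $d$ to $\mathrm{Gr}(n,N)$ with one component parametrized by $C$ and with markings over the $p_i$ (see §6). For $\epsilon=\infty$ these are stable maps.

The *Verlinde/Grassmannian correspondence* is the equality
$$\chi(U,\vartheta)=\chi\bigl(Q^{0+},\mathcal O^{\rm vir}\otimes F\bigr).\tag{2}$$
Motivated by Witten [Wi], Ruan and Zhang [RZ, Conjecture 1.1] conjectured it for $\lambda^i\in P_l$, $d>n(g-1)$ and $N$ large. Their sign convention is discussed in §1.4.

### 1.2. Previous results

The main theorem of [RZ] gives (2) when $n\le2$, $N\ge n+2l$, all $\lambda^i_1<l$, and $U$ contains a stable bundle. The wall-crossing theorem on which it rests [RZ, Theorem 1.4] also assumes $d>2g-2+k$. Its proof extends Thaddeus's rank two flips [Th]. Ruan and Zhang also compare the Euler characteristics on $\mathrm{Quot}$ and $Q^{0+}$ in every rank, for $N\ge n+2l$.

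There are several related results.

* Marian and Oprea [MO] express Verlinde numbers as intersection numbers on Quot schemes.
* Sinha and Zhang [SZ] compute Euler characteristics on $\mathrm{Quot}$ at level $0$ in all genera, and with a level in genus $0$.
* Zhang and Zhou [ZZ] prove a $K$-theoretic $\epsilon$-wall-crossing formula.
* Halpern-Leistner and Fernandez Herrero [HF] compare cohomology on a stack of gauged maps and on its semistable locus, after twisting by a sufficiently high power of the line bundle that defines stability. In (2) the level is fixed, and $F$ does not define the stability condition of $\mathrm{Quot}$.

I know of no earlier proof of the correspondence in rank $n\ge3$.

### 1.3. Results

Each space $M$ above has a standard derived structure. Write $H^q_{\rm vir}(M,F)$ for the cohomology of $F$ on it; §2 gives an elementary definition. Its Euler characteristic is $\chi(M,\mathcal O^{\rm vir}\otimes F)$. It is ordinary sheaf cohomology whenever $M$ has the expected dimension. This is the case for $g=0$, and for $\mathrm{Quot}$ with $d\gg0$ [BDW].

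Our degree hypothesis is
$$A_m:=m(d+e)-m^2(g-1)+\sum_i\bigl(\lambda^i_{n-m+1}+\dots+\lambda^i_n\bigr)>0\qquad(1\le m\le n).\tag{A}$$
By (1), $A_n=(n+l)(d+n(1-g))$. So the case $m=n$ is Ruan and Zhang's condition $d>n(g-1)$. We also use the condition
$$n+l-N\le\lambda^i_n\quad\text{and}\quad\lambda^i_1\le l\qquad\text{for all }i,\tag{W}$$
which is automatic for $\lambda^i\in P_l$ and $N\ge n+l$.

**Main Theorem.** *Assume (1), (A), $N\ge n+l$, and $\lambda^i_1-\lambda^i_n\le l$ for all $i$. Then*
$$H^0_{\rm vir}(M,F)\cong H^0(U,\vartheta),\qquad H^q_{\rm vir}(M,F)=0\quad(q\ne0)$$
*in each of the following cases:*

1. *$M=\mathrm{Quot}$;*
2. *$M=Q^{0+}$, if (W) holds;*
3. *$M=Q^\epsilon$ for any $\epsilon$, including stable maps, if (W) holds, $e=0$ and $N>n+l$.*

**Corollary.** *Let $n,l,g$ be arbitrary, $\lambda^i\in P_l$ and $N\ge n+l$. Then (2) holds under (A). In particular it holds in each of these cases:*

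* *$d\ge0$, $d>n(g-1)$ and $e\ge0$;*
* *$d\ge0$ and $d>n(g-1)+(n-1)k$;*
* *$k=0$ and $d>n(g-1)$.*

*Moreover, for any $N>n+l$, every level-$l$ $\mathrm{GL}_n$ Verlinde number is a stable map invariant $\chi(Q^\infty,\mathcal O^{\rm vir}\otimes F)$ of $\mathrm{Gr}(n,N)$ with insertions in $P_l$.*

*Proof.* Put $\bar e=e+\sum_i\lambda^i_n$. Then $A_m\ge m(d+\bar e-m(g-1))$. So (A) holds if $d\ge0$, $d>n(g-1)$ and $\bar e\ge0$. We have $\bar e\ge e$, and (1) gives
$$n\bar e\ge l\bigl(d+n(1-g)-(n-1)k\bigr).$$
This covers the three cases, except when $g=k=0$ and $-n<d<0$. There both moduli spaces are empty.

For the last claim, twisting bundles by $\mathcal O(x_0)$ replaces $(d,e)$ by $(d+n,e+l)$ and preserves $(U,\vartheta)$. So we may assume (A) and $e\ge0$. Now replace $(\det\mathcal E_{x_0})^e$ by $e$ new markings of weight $(1,\dots,1)$. This preserves $U$ and the $A_m$, and changes $\vartheta$ only by algebraic equivalence. Apply case 3. ∎

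For $n=2$, the inequality $d>2g-2+k$ implies (A), so the theorem contains the range treated in [RZ]. Section 7 shows that the hypotheses are sharp in three respects:

* For every $n\ge2$ and every $l$, the bound $N\ge n+l$ cannot be lowered.
* In (A), "$>$" cannot be replaced by "$\ge$". In particular, the hypothesis $d>n(g-1)$ alone does not imply (2), however large $N$ is.
* Case 3 can fail for $N=n+l$.

### 1.4. Signs

In [RZ] the insertions are printed as $\mathbb S_\lambda(E^\vee)$, with $e$ given by (1). However, the flag line bundle used there to define $\vartheta$ pushes forward to $\mathbb S_\lambda(E)$, and this is the insertion we use. With the printed signs, the case $n=k=1$, $g=d=0$, $\lambda=(1)$ would read $1=\chi(\mathbb P^{N-1},\mathcal O(-2))$.

One may instead keep $\mathbb S_\lambda(E^\vee)$ and dualize the weights in $e$ and in $U$. The Main Theorem covers this version too. Apply it to the weights $(-\lambda_n,\dots,-\lambda_1)$, for which (W) holds when $N\ge n+2l$.

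### 1.5. Method

We compare open substacks of larger Artin stacks by showing that local cohomology along the complement vanishes for weight reasons. This idea is due to Teleman [Te] and was developed by Halpern-Leistner [HL]. Presenting the moduli spaces as zero loci, and making the markings heavy one at a time, follows [RZ] and [Zh].

The new step is to avoid the chain of flips altogether. A single open substack of the stack of pairs links $\mathrm{Quot}$ to the stack of all bundles.

## 2. Koszul models

Let $\mathfrak C$ be the stack of prestable $k$-pointed genus $g$ curves $(C',p'_1,\dots,p'_k)$ with a degree one map $\varphi:C'\to C$ such that $\varphi(p'_i)=p_i$. One component maps isomorphically to $C$. The others are rational and are called *bubbles*.

The stack $\mathfrak C$ is smooth, and the nodes can be smoothed independently (cf. [CKM, §7.2], [RZ, §6.2]). Indeed, the deformation problem is local near the contracted trees. It therefore reduces to $C=\mathbb P^1$ with at most one marking, where the claims follow from convexity and homogeneity. The stack $\mathfrak{Bun}$ of rank $n$, degree $d$ bundles on these curves is smooth over $\mathfrak C$. Its open substack where $C'=C$ is the usual stack $\mathfrak B$ of bundles on $C$.

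Fix a line bundle $L$ of degree $2g+1$ on $C$ and two sections generating it. They give an exact sequence
$$0\to W_1\to W_0\to\mathcal O^N\to0,\qquad W_0=(L^{-1})^{\oplus 2N},\quad W_1=(L^{-2})^{\oplus N}.$$
We omit $\varphi^*$ from the notation. Since $H^1(C',L)=0$, we have:

> **(V)** If a bundle $G$ on $C'$ is generated by global sections outside a finite set, then $H^1(C',G\otimes L)=0$.

On the open substack of $\mathfrak{Bun}$ where $H^1(E\otimes L)=0$, both sheaves $\mathcal V_j=\pi_*\mathcal Hom(W_j,\mathcal E)$ are vector bundles. The complex $[\mathcal V_0\to\mathcal V_1]$ represents $R\pi_*\mathcal E^{\oplus N}$.

Let $X$ be the total space of $\mathcal V_0$. It is a smooth stack whose points are triples $(C',E,s:W_0\to E)$. The restriction $s|_{W_1}$ is a section of $\mathcal V_1$ on $X$. Its zero locus $Z$ parametrizes maps $\mathcal O^N\to E$. Let $K=\Lambda^\bullet\mathcal V_1^\vee$ be the Koszul complex of this section. It is exact outside $Z$.

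For an open substack $M\subset Z$, choose an open $X'\subset X$ with $X'\cap Z=M$, and set
$$R\Gamma_{\rm vir}(M,F)=R\Gamma(X',K\otimes F).$$
By excision this does not depend on $X'$. In $F$ we evaluate $\mathcal E$ at the markings $p_i'$. If $e\ne0$, we only use curves with no bubble over $x_0$.

By (V), $\mathrm{Quot}$ and all $Q^\epsilon$ are open in $Z$. The derived zero locus is their standard derived structure, with obstruction theory $R\pi_*\mathcal E^{\oplus N}$ relative to $\mathfrak{Bun}$ [CKM]. The class $\sum_j(-1)^j[\mathcal H^{j}(K)]$ is the virtual structure sheaf of [Lee].

## 3. An excision lemma

Let $\Theta=[\operatorname{Spec}\mathbb C[t]/\mathbb G_m]$, where **$t$ has weight $1$**. A vector bundle on $\Theta$ is a graded free $\mathbb C[t]$-module. Its *weights* are the degrees of its homogeneous generators, that is, the weights of its fibre at $t=0$. For a morphism $h$ with source $\Theta\times S'$, we call $h(0,y)$, with its $\mathbb G_m$-action, the *limit* of $y$.

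**Lemma 1.** *Let $X$ be a smooth quasi-separated algebraic stack. Let $G$ be a bounded complex of vector bundles on $X$ that is exact outside a closed set $Z$. Let $S\subset X$ be a smooth locally closed substack with normal bundle $\mathcal N$, such that $S\cap Z$ is quasi-compact.*

*Suppose given an open $S'\subset S$ containing $S\cap Z$ and a morphism $h:\Theta\times S'\to S$. Assume that $h$ is the inclusion at $t=1$ and maps $\Theta\times(S\cap Z)$ into $Z$. Assume also that, at the limit of every point of $S\cap Z$,*

* *all weights of $\mathcal N$ are $\ge0$, and*
* *all weights of all $G^j\otimes\det\mathcal N$ are $>0$.*

*Then $R\Gamma_{S\cap Z}(X,G)=0$.*

*Proof.* Shrink $X$ around $S\cap Z$ so that $X$ is quasi-compact and $S$ is closed. Shrink $S'$ to the points whose limit still lies in $S$. Weights are locally constant, so we may assume that the weight conditions hold on all of $S'$.

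Since $G$ is exact off $Z$, we have $R\Gamma_{S\cap Z}(X,G)=R\Gamma_S(X,G)$. The only nonzero local cohomology sheaf of $\mathcal O_X$ along $S$ is in degree $\operatorname{codim}S$. It has an exhaustive increasing filtration with quotients $\operatorname{Sym}^a\mathcal N\otimes\det\mathcal N$, $a\ge0$. Cohomology commutes with filtered colimits, so it suffices to show that $R\Gamma(S,G_a)=0$, where
$$G_a=G|_S\otimes\operatorname{Sym}^a\mathcal N\otimes\det\mathcal N.$$

The restriction $R\Gamma(S,G_a)\to R\Gamma(S',G_a)$ is an isomorphism, because $G_a$ is exact off $Z$. It factors through $R\Gamma(\Theta\times S',h^*G_a)$. Pushforward from $\Theta\times S'$ to $S'$ is exact and takes the degree zero part of a graded $\mathcal O_{S'}[t]$-module. Every term of $h^*G_a$ is generated in positive degrees, so this pushforward is zero. ∎

In some applications $S$ is known to be smooth only along $Z$. Likewise, the family over $\Theta\times S$ may be known to satisfy the open conditions defining $S$ only over $S\cap Z$. This is enough: replace $S$ by its smooth locus, and let $S'$ consist of the points whose limit satisfies those conditions.

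We use the lemma as follows. Suppose $M'\subset M$ are open in $Z$, and $M'$ is obtained from $M$ by successively removing finitely many closed sets $S\cap Z$ as in the lemma. Then the local cohomology triangles show that restriction from $M$ to $M'$ is an isomorphism on cohomology.

We also use the standard properties of the Harder–Narasimhan (HN) stratification, for ordinary and for parabolic bundles [AB, Ni]:

* The strata are smooth, locally closed and of finite type, and the HN filtration exists in families over each of them.
* The whole stack is an increasing union of open finite unions of strata, ordered by specialization.
* The normal space to a stratum at $E$ is $H^1(\mathcal End\,E/\mathcal P)$, where $\mathcal P$ is the subsheaf preserving the filtration. In the parabolic case one uses parabolic endomorphisms.

## 4. From bundles to the Quot scheme

**Theorem 2.** *Assume (1), (A) and $N\ge n+l$. Then pullback gives an isomorphism $R\Gamma(\mathfrak B,F)\cong R\Gamma_{\rm vir}(\mathrm{Quot},F)$.*

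Throughout this section $C'=C$.

Let $\mathcal T$ be the class of coherent sheaves on $C$ that have no quotient of negative Euler characteristic. It contains the torsion sheaves and is closed under quotients and extensions. A bundle lies in $\mathcal T$ exactly when all its HN slopes are $\ge g-1$.

Membership in $\mathcal T$ is an open condition in any family, flat or not. Indeed, it suffices to test locally free quotients. Over a base of finite type, those with $\chi<0$ form a bounded family by Grothendieck's lemma, and relative Quot schemes are proper.

Define
$$\mathfrak B^\circ=\{E\in\mathcal T\},\qquad\mathfrak P=\{(E,s:\mathcal O^N\to E):\operatorname{coker}s\in\mathcal T\},\qquad\mathfrak P^\circ=\{(E,s):E\in\mathcal T\}.$$
For $(E,s)\in\mathfrak P$, a semistable quotient bundle of $E$ either has a nonzero section or is a quotient of $\operatorname{coker}s$. Hence all HN slopes of $E$ are $\ge\min(0,g-1)\ge-1$. So $\mathfrak P$ is of finite type, and $H^1(E\otimes L)=0$ on it. Thus $\mathfrak P$ is open in $Z$. It contains $\mathfrak P^\circ$ and $\mathrm{Quot}$ as open substacks.

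**The weight estimate.** Consider an exact sequence of bundles $0\to E'\to E\to E''\to0$, and put $m=\operatorname{rk}E''\ge1$ and $c=\chi(E'')$. The Rees module
$$\widetilde E=E'[t]+tE[t]$$
degenerates $E$ to $E'\oplus E''$ with weights $(0,1)$. The module $t^{-1}\widetilde E$ does so with weights $(-1,0)$. Both constructions work in families.

By (1), $F$ has the same weights in the two cases. Each weight is at least
$$-lc+me+\sum_i(\lambda^i_{n-m+1}+\dots+\lambda^i_n).$$
Write $\chi(E',E'')$ for $\chi(\mathcal Hom(E',E''))$. Riemann–Roch gives $\chi(E',E'')=nc-md+m^2(g-1)$. Therefore every weight $\operatorname{wt}F$ satisfies
$$\operatorname{wt}F-\chi(E',E'')\ \ge\ A_m-(n+l)c.\tag{3}$$

**Step 1: $R\Gamma(\mathfrak B,F)\cong R\Gamma(\mathfrak B^\circ,F)$.**

Take an HN stratum outside $\mathfrak B^\circ$. Let $E'\subset E$ be the part of the HN filtration with slopes $\ge g-1$. Then $c<0$ and $\operatorname{Hom}(E',E'')=0$.

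The Rees degeneration preserves the stratum. At the limit the normal space has weights $0$ and $1$. Its weight one part is $\operatorname{Ext}^1(E',E'')$, of dimension $-\chi(E',E'')$. By (3), the weights of $F\otimes\det\mathcal N$ are at least $A_m-(n+l)c>0$.

Apply Lemma 1 with $X=Z=\mathfrak B$ and $G=F$. Then pass to the limit over open finite unions of strata.

**Step 2: $R\Gamma_{\rm vir}(\mathfrak P,F)\cong R\Gamma_{\rm vir}(\mathfrak P^\circ,F)$.**

Work in an open substack of $X$ that meets $Z$ in $\mathfrak P$. Pull back the strata of Step 1 along the smooth map to $\mathfrak B$. Their normal bundles pull back as well.

Use the degeneration $t^{-1}\widetilde E$. It contains $E[t]$, so $s$ extends to it. The limit is $(E'\oplus E'',(0,\bar s))$, where $\bar s$ is the composite of $s$ with $E\to E''$. For a point of $\mathfrak P$, the cokernel of the limit is $E'\oplus\operatorname{coker}\bar s$, which lies in $\mathcal T$. So the limit is again in $\mathfrak P$.

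The weights of $\mathcal V_1$ are $-1$ and $0$, so all terms of $K$ have weights $\ge0$. The estimate of Step 1 therefore holds for $G=K\otimes F$, and Lemma 1 applies.

**Step 3: $R\Gamma(\mathfrak B^\circ,F)\cong R\Gamma_{\rm vir}(\mathfrak P^\circ,F)$.**

Over $\mathfrak B^\circ$, the stack $X$ is the total space of $\mathcal V_0$, and it meets $Z$ in $\mathfrak P^\circ$. The pushforward of $K\otimes F$ to $\mathfrak B^\circ$ has terms
$$\bigoplus_{a\ge0}\operatorname{Sym}^a\mathcal V_0^\vee\otimes\Lambda^j\mathcal V_1^\vee\otimes F.$$
Scalar automorphisms act on the $(a,j)$ summand with weight $-(a+j)$. A sheaf on which they act with nonzero weight has no cohomology. Only the summand $F$ remains.

**Step 4: $R\Gamma_{\rm vir}(\mathfrak P,F)\cong R\Gamma_{\rm vir}(\mathrm{Quot},F)$.**

For a point of $\mathfrak P\setminus\mathrm{Quot}$, let $E''=\operatorname{coker}(s)/\text{torsion}$. Then $E'$ is the saturation of the image of $s$. We have $m\ge1$, and $c\ge0$ by the definition of $\mathfrak P$. Finitely many pairs $(m,c)$ occur. We remove the corresponding loci in order of decreasing $m$, and for fixed $m$ in order of increasing $c$.

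Fix $(m,c)$. Restrict to the open part of $X$ where $\operatorname{coker}s$ has no quotient of rank $>m$, and none of rank $m$ with $\chi<c$. Let $S$ be the relative Quot scheme of quotients of $\operatorname{coker}s$ with rank $m$ and $\chi=c$. The only possible such quotient is $\operatorname{coker}(s)/\text{torsion}$. The tangent space to the fibre at that point is $\operatorname{Hom}(\text{torsion},E'')=0$. So $S$ is proper, injective and unramified over this open part, and hence is a closed substack of it.

The stack $S$ classifies subbundles $E'\subset E$ together with a generically surjective map $s:W_0\to E'$. The stack of pairs $E'\subset E$ is smooth, and $S$ is smooth over it wherever $H^1(E'\otimes L)=0$. By (V) this holds along $Z$.

Since $s$ lands in $E'$, it extends to $\widetilde E$. The limit $(E'\oplus E'',(s,0))$ of a point of $S\cap\mathfrak P$ lies in $S\cap\mathfrak P$. Subtracting the tangent complex of $S$ from that of $X$ gives, as virtual $\mathbb G_m$-representations,
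$$\mathcal N=R\operatorname{Hom}(W_0,E'')-R\operatorname{Hom}(E',E'').$$
So $\mathcal N$ has pure weight $1$ and rank $\chi(W_0,E'')-\chi(E',E'')$.

The weights of $K$ are at least $-\chi(W_1,E'')$, and $\chi(W_0,E'')-\chi(W_1,E'')=Nc$. By (3), all weights of $K\otimes F\otimes\det\mathcal N$ are at least
$$A_m+(N-n-l)\,c>0.$$
Lemma 1 applies.

Steps 1–3 show that the pullback $R\Gamma(\mathfrak B,F)\to R\Gamma_{\rm vir}(\mathfrak P,F)$ is an isomorphism. Step 4 completes the proof of Theorem 2. ∎

## 5. Theta functions

First suppose $\lambda^i_1-\lambda^i_n<l$ for all $i$. At a marked point $p$ with weight $\lambda$, let $\mu_1>\mu_2>\cdots$ be the distinct entries of $\lambda$. Consider flags $E_p=E_1\supset E_2\supset\cdots$ in which $\dim E_j/E_{j+1}$ is the multiplicity of $\mu_j$. Give $E_j/E_{j+1}$ the parabolic weight $(\mu_1-\mu_j)/l$.

Let $\mathfrak B^{\rm par}\to\mathfrak B$ be the resulting product of flag bundles. Let $\mathcal L$ be the line bundle on it obtained from $F$ by replacing each $\mathbb S_\lambda(\mathcal E_p)$ with $\bigotimes_j\det(\mathcal E_j/\mathcal E_{j+1})^{\mu_j}$. We use two known results.

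* The semistable locus has a projective good quotient $U$, and $\mathcal L$ descends to an ample line bundle $\vartheta$ on $U$ ([Pa]; see also [SuZ, §3]).
* In every genus, ample line bundles on $U$ have no higher cohomology [SuZ, Theorem 1.1].

If $\lambda_1-\lambda_n=l$ at some $p$, then the parabolic weights $0$ and $1$ both occur. As usual, we then define $(U,\vartheta)$ by a Hecke modification. With $r$ the multiplicity of $\lambda_1$, replace $(d,\lambda)$ by
$$d^\flat=d-r,\qquad\lambda^\flat=(\lambda_{r+1},\dots,\lambda_n,\underbrace{\lambda_1-l,\dots,\lambda_1-l}_{r}).$$
These data satisfy (1), and $\lambda^\flat_1-\lambda^\flat_n<l$.

The following is the $\mathrm{GL}_n$ form of Teleman's theorem [Te, Theorem 9.6]. We include the short proof.

**Proposition 3.** *If $\lambda^i_1-\lambda^i_n\le l$ for all $i$, then $R\Gamma(\mathfrak B,F)\cong R\Gamma(U,\vartheta)=H^0(U,\vartheta)$.*

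*Proof.* Suppose first that all the inequalities are strict. Borel–Weil–Bott for flag bundles [We, §4.1] gives $R\Gamma(\mathfrak B,F)=R\Gamma(\mathfrak B^{\rm par},\mathcal L)$.

On an unstable HN stratum, let $E''$ be the last HN quotient, of rank $m$. Use the Rees degeneration with the induced flags. The normal weights are $0$ and $1$. The weight of $\mathcal L$ has the form $-l\operatorname{pardeg}E''+m\cdot\text{const}$, and by (1) this expression vanishes for $E''=E$. So the weight equals
$$lm\bigl(\mu_{\rm par}(E)-\mu_{\rm par}(E'')\bigr)>0.$$
As in Step 1, Lemma 1 lets us restrict to the semistable locus. There the cohomology is $R\Gamma(U,\vartheta)$, because $U$ is a good quotient.

It remains to check that the Hecke modification preserves $R\Gamma(\mathfrak B,F)$. Consider the stack of bundles $E$ with an exact sequence $0\to B'\to E_p\to B\to0$, where $\dim B=r$. Put $E^\flat=\ker(E\to B)$. After trivializing $T_p^*C$, there is an exact sequence $0\to B\to E^\flat_p\to B'\to0$. So this stack is a Grassmann bundle over both stacks of bundles.

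We have $\det R\Gamma(E)=\det R\Gamma(E^\flat)\otimes\det B$. With $\lambda'=(\lambda_{r+1},\dots,\lambda_n)$, this gives
$$(\det R\Gamma (E))^{-l}\otimes(\det B)^{\lambda_1}\otimes\mathbb S_{\lambda'}B'=(\det R\Gamma (E^\flat))^{-l}\otimes\mathbb S_{\lambda'}B'\otimes(\det B)^{\lambda_1-l}.$$
Tensor with the remaining factors of $F$. By Borel–Weil–Bott, the two derived pushforwards are the bundles $F$ for $(d,\lambda)$ and for $(d^\flat,\lambda^\flat)$. ∎

Theorem 2 and Proposition 3 prove case 1 of the Main Theorem.

## 6. Quasimaps and stable maps

Call a point $(C',E,s)$ of $X$ a *quasimap* if $s$ is surjective outside finitely many smooth points of $C'$, the *base points*. At a base point,
$$\operatorname{coker}s\cong\bigoplus_i\mathbb C[z]/z^{\nu_i},\qquad\nu_1\ge\dots\ge\nu_n\ge0.$$
We call $\nu$ its *type* and $|\nu|$ its *length*. A bubble is a *tail* if it has exactly one special point (node or marking), and a *bridge* if it has exactly two.

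For $b\ge0$, let $Q_b\subset Z$ consist of the quasimaps such that

* no marking is a base point, and all base points have length $\le b$;
* bridges have positive degree, and tails have degree $\ge b+1$.

This is the space $Q^\epsilon$ for $1/(b+1)<\epsilon\le1/b$. It is a proper Deligne–Mumford stack [CKM, §7.2]. In particular $Q_0=Q^\infty$, and $Q_b=Q^{0+}$ for $b\ge d$.

**Theorem 4.** *Assume $N\ge n+l$ and (W). Then $R\Gamma_{\rm vir}(\mathrm{Quot},F)\cong R\Gamma_{\rm vir}(Q^{0+},F)$. If moreover $e=0$ and $N>n+l$, then $R\Gamma_{\rm vir}(Q_b,F)$ is independent of $b$.*

Together with case 1, this proves cases 2 and 3 of the Main Theorem.

### 6.1. The walls

For $0\le j\le k$, let $M_j\subset Z$ consist of the quasimaps such that

* there are no tails, and bridges have positive degree;
* $p'_1,\dots,p'_j$ are not base points;
* $p'_{j+1},\dots,p'_k$ do not lie on bubbles.

Then $M_0=\mathrm{Quot}$ and $M_k=Q^{0+}$. Since there are no tails, the bubbles form chains over the $p_i$, with the marking on the last bubble.

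We use two kinds of intermediate open substacks $Y\subset Z$.

**(M) The marked wall $j$.** Define $Y$ like $M_j$, but with no condition on $p'_j$. Call $p'_j$ a *distinguished point* if it is a base point. Call the bubble containing $p'_j$, if there is one, a *distinguished bubble*. Put $Y^-=M_{j-1}$ and $Y^+=M_j$, and write $\lambda=\lambda^j$.

**(U) The unmarked wall $b\ge1$.** Define $Y$ like $Q_b$, but also allow tails of degree $b$. The *distinguished points* are the base points of length $b$. The *distinguished bubbles* are the tails of degree $b$. Put $Y^-=Q_b$ and $Y^+=Q_{b-1}$. Here we assume $e=0$ and $N>n+l$.

In both cases $Y^-\subset Y$ is the locus with no distinguished bubble, and $Y^+\subset Y$ is the locus with no distinguished point. A distinguished bubble meets the rest of the curve in one node.

The stack $Y$ is of finite type, because the number of components of $C'$ is bounded and $E^\vee\subset\mathcal O^N$ is a point of a relative Quot scheme. From now on, replace $X$ by the open substack defined by the same conditions as $Y$.

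It suffices to prove that both restriction maps
$$R\Gamma_{\rm vir}(Y^-,F)\longleftarrow R\Gamma_{\rm vir}(Y,F)\longrightarrow R\Gamma_{\rm vir}(Y^+,F)$$
are isomorphisms.

### 6.2. The limit objects

The limits will be the torus-fixed quasimaps familiar from computations of $I$-functions [BCK]. A *monomial bubble of type $\nu$* is a bubble $R$ with a coordinate $w$, attached at $w=\infty$, on which
$$E|_R=\bigoplus_i\mathcal O(\nu_i[0])\,v_i$$
and $s$ is a constant surjection onto $\bigoplus_i\mathcal O\,v_i$. In case (M), the marking $p_j'$ is at $w=0$.

Take a quasimap whose distinguished bubbles are monomial, and let $\sigma=\pm1$. Let $\mathbb G_m$ act on it so that each $w$ has weight $-\sigma$, each $v_i$ has weight $0$, and the action is trivial on the rest of the curve. Put
$$\tau(\nu)=\sum_i\nu_i(\nu_i+1)/2\ \ge\ |\nu|\ \ge\ 1.$$

Let $E_0\subset E$ be the subsheaf that equals the image of $s$ near the distinguished points and equals $E$ elsewhere. On each distinguished bubble it is trivial with the invariant basis $v_i$. So the cohomology of $E_0$, and of its twists by bundles from $C$, has weight $0$. On a bubble of type $\nu$, the quotient $E/E_0$ has the basis $w^{-a}v_i$, $1\le a\le\nu_i$, of weights $\sigma a$.

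Hence each such bubble contributes:

* the weight $-\sigma l\,\tau(\nu)$ to $(\det R\pi_*\mathcal E)^{-l}$;
* $N$ copies of the weights $\sigma a$, $1\le a\le\nu_i$, to $\mathcal V_1$, whose other weights are $0$.

In case (M), the fibre $\mathcal E_{p'_j}$ has weights $\sigma\nu_i$. So the weights of $\mathbb S_\lambda(\mathcal E_{p'_j})$ lie between $\sigma\lambda_n|\nu|$ and $\sigma\lambda_1|\nu|$. All other factors of $F$ have weight $0$.

### 6.3. Removing distinguished bubbles

**Strata.** Stratify the locus with distinguished bubbles by the list of splitting types $E|_R\cong\bigoplus\mathcal O(\nu_i)$ on these bubbles.

In case (U), an unmarked tree of bubbles of total degree $b$, attached at one node, is irreducible by the stability conditions. So distinguished bubbles stay irreducible under specialization. In case (M), a specialization either keeps the distinguished bubble irreducible or strictly lowers its degree.

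Thus fixing the number of distinguished bubbles in case (U), or the degree in case (M), amounts locally to not smoothing their nodes. This defines a smooth locally closed substack of $X$. Restriction of $E$ to these bubbles is a smooth morphism, because $H^1(C',\mathcal End\,E)\to\bigoplus_RH^1(R,\mathcal End\,E|_R)$ is onto.

So each stratum $S$ is smooth. Its normal space is an extension of the node-smoothing lines by $\bigoplus_RH^1(R,\mathcal End\,E|_R)$. We remove the strata by decreasing number in case (U), or by increasing degree in case (M), and then starting from the most special splitting types.

**Degeneration.** Let $\mathcal R$ be the family of distinguished bubbles over $S$. In $\mathcal R\times\mathbb A^1$, blow up the nodes at $t=0$ and contract the proper transform of $\mathcal R\times0$. Locally on $S$, choose a coordinate $u$ on a bubble with the node at $\infty$, and in case (M) with $p'_j$ at $0$. The result is then the $\mathbb P^1$-bundle with coordinate $w=tu$.

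The pullback of $(E,s)$ is defined away from the codimension two locus $w=t=0$. Extend it by direct image. To compute the extension, write $E|_{\mathcal R}=\bigoplus\mathcal O(\nu_i[\infty])$ locally on $S$. The $i$-th row of $s$ is a vector-valued polynomial $f_i(u)$ of degree $\le\nu_i$. The extension is the bundle $\bigoplus\mathcal O(\nu_i)$, with rows
$$t^{\nu_i}f_i(w/t).$$
Glue it along the nodes to the constant family on the rest of the curve. The construction is canonical and $\mathbb G_m$-equivariant.

At $t=0$ the rows are $c_iw^{\nu_i}$, where $c_i$ is the coefficient of $u^{\nu_i}$ in $f_i$. The $c_i$ are linearly independent, because the node is not a base point. So the limit has monomial bubbles of the same types, with $\sigma=-1$. Points of $S\cap Z$ stay in $S\cap Z$.

**Weights.** Here $w$ has weight $1$. Each node-smoothing line has the weight of $\partial/\partial(1/w)$, which is $1$. The space $H^1(R,\mathcal O(-r[0]))$ has the Čech basis $w^a$, $0<a<r$. So $\mathcal N$ is nonzero and all its weights are positive.

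By §6.2, the weights of $K$ are $\ge0$. The weights of $F$ are positive in case (U). In case (M) they are at least $l\tau(\nu)-\lambda_1|\nu|$, which is $\ge0$ by (W). Lemma 1 gives $R\Gamma_{\rm vir}(Y,F)\cong R\Gamma_{\rm vir}(Y^-,F)$.

### 6.4. Removing distinguished points

**Strata.** Stratify the locus with distinguished points by the list of their types. Define $E_0\subset E$ as in §6.2.

In a local coordinate and local frames, the jet of $s$ at a point of type $\nu$ is an $n\times2N$ matrix over $\mathbb C[z]/z^{|\nu|+1}$. The matrices of type $\nu$ form one orbit under left and right multiplication by invertible matrices. It is the orbit of $(\operatorname{diag}(z^{\nu_i})\mid0)$. This orbit is smooth and locally closed. Computing its tangent space entry by entry gives the normal space
$$\mathcal N_\nu=\bigoplus_{i,a\le n}\mathbb C[z]/z^{\min(\nu_i,\nu_a)}\ \oplus\bigoplus_{i\le n<a\le2N}\mathbb C[z]/z^{\nu_i}.\tag{4}$$
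It is a quotient of the summand of $\operatorname{Hom}(W_0,E/E_0)$ at that point.

At points of $Z$, (V) applies to $E_0$. So $\operatorname{Hom}(W_0,E)\to\operatorname{Hom}(W_0,E/E_0)$ is onto. Hence the jets at the distinguished points are simultaneously transverse to their orbits. In case (M), this shows that the stratum $S$ is smooth along $Z$, with normal space $\mathcal N=\mathcal N_\nu$.

In case (U) the points can move. Consider the stack of quasimaps together with a set of $r$ distinct base points of length $b$. It is proper over $X$. Indeed, base points cannot reach nodes or markings, and two of them cannot collide because lengths are at most $b$. Over the open set with at most $r$ distinguished points, this stack maps injectively to $X$.

Over that open set, let $S$ be the locally closed part with prescribed types. By transversality, $S$ is smooth along $Z$. Moving a point $x$ of type $\nu$ gives the map
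$$T_xC'\to\mathcal N_\nu,\qquad\partial_z\mapsto\operatorname{diag}(\nu_iz^{\nu_i-1}),$$
which is injective by (4). So near $Z$ the map $S\to X$ is unramified, and hence is an immersion. Its normal space is
$$\mathcal N=\bigoplus_x\mathcal N_{\nu(x)}/T_xC'.$$

We remove the strata by decreasing length in case (M), or by decreasing $r$ in case (U), and then starting from the smallest orbits.

**Degeneration.** Let $\mathcal C\to S$ be the universal curve, and let $\Delta\subset\mathcal C$ be the divisor of distinguished points. Blow up $\Delta\times0$ in $\mathcal C\times\mathbb A^1$. Let $D$ be the exceptional divisor and $\widetilde\Delta$ the proper transform of $\Delta\times\mathbb A^1$. In case (M), $\widetilde\Delta$ is the new marking.

Glue the pullback of $E_0$ away from $\widetilde\Delta$ to the pullback of $E$ away from $D$. Extend across $D\cap\widetilde\Delta$ by direct image. Since the jets of $s$ lie in fixed orbits, smooth-locally on $S$ we have, near $\Delta$,
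$$E_0=\bigoplus\mathcal O\,v_i\ \subset\ E=\bigoplus\mathcal O(\nu_i\Delta)\,v_i.$$
So the extension is the vector bundle $\bigoplus\mathcal O(\nu_i\widetilde\Delta)\,v_i$. The map $s$ extends to it, because $s$ factors through $E_0$. At $t=0$, each distinguished point has been replaced by a monomial bubble of the same type. Its coordinate is $w=z/t$, so $\sigma=+1$.

The conditions defining $Y$ can fail at $t=0$ in just one way. If a distinguished point carried the whole degree of a distinguished bubble, then that bubble has become a bridge of degree $0$. Such a bridge has no base points. Near it, $(E,s,\varphi)$ is a morphism to the Grassmann bundle of $W_0$ over $C$, constant on the bridge. We contract these bridges by the usual stabilization of a family of maps [BM]. This is canonical, commutes with base change, and leaves the fibre at $t=1$ unchanged. We obtain the morphism $h$ required in Lemma 1.

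**Weights.** All weights of $\mathcal N_\nu$ are positive, since those of $E/E_0$ are. For each $i$, the $2N-n+1$ summands of (4) with $a=i$ or $a>n$ each have the weights $1,\dots,\nu_i$. So
$$\operatorname{wt}\det\mathcal N_\nu\ge(2N-n+1)\,\tau(\nu).$$
The line $T_xC'$ is spanned by $\partial_w$ and has weight $1$. By §6.2, each bubble contributes at least $-N\tau(\nu)$ to the weights of $K$, and $-l\tau(\nu)$ to the determinant factor of $F$.

In case (M), the weights of $K\otimes F\otimes\det\mathcal N$ are therefore at least
$$(N-n-l+1)\tau(\nu)+\lambda_n|\nu|\ \ge\ (N-n-l+1+\lambda_n)|\nu|\ >\ 0,$$
by (W). In case (U) they are at least
$$\sum_x\bigl((N-n-l+1)\,\tau(\nu(x))-1\bigr)>0,$$
because $N>n+l$.

Lemma 1 gives $R\Gamma_{\rm vir}(Y,F)\cong R\Gamma_{\rm vir}(Y^+,F)$. This proves Theorem 4 and the Main Theorem. ∎

## 7. Sharpness

For $g=d=0$, all our moduli spaces equal $\mathrm{Gr}(n,N)$, with its ordinary structure sheaf. With $\mathcal O^N\to E$ the tautological quotient,
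$$F=(\det E)^{e-l}\otimes\bigotimes_i\mathbb S_{\lambda^i}E.$$
For $n\ge2$, put $G_j=\mathbb S_{(j,0,\dots,0,-j)}E$. By Bott's theorem [We, §4.1], $G_j$ is acyclic for $1\le j\le N-n$, while $G_{N-n+1}$ has nonzero cohomology in exactly one degree.

**The bound $N\ge n+l$.** Let $n\ge2$ and $n\le N<n+l$, and put $a=N-n+1\le l$. Take $g=d=0$ and
$$\lambda^1=(a,0,\dots,0),\qquad\lambda^2=(a,\dots,a,0).$$
Then $e=l-a\ge0$, so (A) holds. We have
$$F=\operatorname{Sym}^aE\otimes\operatorname{Sym}^aE^\vee=\bigoplus_{j=0}^aG_j.$$
On $\mathrm{Gr}(n,n+l)$ this bundle has Euler characteristic $1$. So the Verlinde number is $1$, by the Main Theorem. On $\mathrm{Gr}(n,N)$ its Euler characteristic is $1+\chi(G_a)\ne1$.

**The degree condition.** Take $g=d=0$, $n=l=2$, and six markings of weight $(1,0)$. Then $d>n(g-1)$, $e=-1$, $A_1=0$ and $A_2>0$. The bundle
$$F=E^{\otimes6}\otimes(\det E)^{-3}=G_0^{\oplus5}\oplus G_1^{\oplus9}\oplus G_2^{\oplus5}\oplus G_3$$
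has Euler characteristic $5$ for every $N\ge5$.

The Verlinde number is the dimension of the corresponding space of level $2$ conformal blocks for $\mathfrak{sl}_2$ [Pa, LS]. By the Verlinde formula it equals
$$\tfrac12\sum_{j=1}^3\sin^2(j\pi/4)\,\bigl(2\cos(j\pi/4)\bigr)^6=4.$$
So (2) fails for all large $N$. This failure does not depend on the sign convention. The dual convention of §1.4 gives the same bundle $F$, and the signs printed in [RZ] give Euler characteristic $0$ for large $N$.

**Stable maps at $N=n+l$.** Take $g=0$, $n=l=d=1$, $N=2$, and two markings of weight $(1)$. Then $e=0$, (A) holds, and $U$ is a point. On $Q^\infty$, the map $\mathcal O^2\to R\pi_*\mathcal E$ is an isomorphism. Hence $F=\mathrm{ev}_1^*\mathcal O(1)\otimes\mathrm{ev}_2^*\mathcal O(1)$. The space $Q^\infty$ is smooth of the expected dimension and surjects onto $\mathbb P^1\times\mathbb P^1$. So $\dim H^0_{\rm vir}(Q^\infty,F)\ge4$, whereas $\dim H^0(U,\vartheta)=1$.
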